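\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{tho}{Theorem}[section]
\newtheorem{lem}[tho]{Lemma}
\newtheorem{pro}[tho]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\ui}{\mathrm i}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Density approximations for stochastic heat equation]{A Short Proof of the Convergence of Density Approximations for Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Chen, Cui, Hong and Sheng: for the stochastic heat equation with additive space-time white noise, the density of the accelerated exponential Euler approximation converges uniformly with order $1/2$. The proof rests on the one-dimensional It\^o formula and a second order Taylor expansion, and uses no Malliavin calculus. It needs only two bounded derivatives of the drift and no restriction on the step size, and it gives the same order in total variation distance. For affine drifts we obtain order $1$.
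\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $T>0$ and $\sigma\neq0$, and let $\dot W$ be a space-time white noise. We study the stochastic heat equation
\begin{equation}\label{SHE}
\partial_tu(t,x)=\partial_{xx}u(t,x)+b(u(t,x))+\sigma\dot W(t,x),\quad(t,x)\in(0,T]\times[0,1],
\end{equation}
with homogeneous Neumann boundary condition and a deterministic initial value $u_0\in E:=\mathcal C([0,1])$. Much is known about the density of $u(t,x)$ through Malliavin calculus: see \cite{BP98,MN08} for smoothness and positivity, and \cite{NQ09} for Gaussian bounds. Its existence can also be shown by an elementary Fourier argument \cite{FP10}.

To approximate this density, take $\delta=T/N$ with $N\in\mathbb N^+$, put $\kappa(t)=\delta\lfloor t/\delta\rfloor$, and freeze the drift on each time step:
\begin{equation}\label{AEE}
\partial_tu^\delta(t,x)=\partial_{xx}u^\delta(t,x)+b(u^\delta(\kappa(t),x))+\sigma\dot W(t,x),
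\end{equation}
with the same initial and boundary data. This is the accelerated exponential Euler scheme of \cite{JK09}. Chen, Cui, Hong and Sheng \cite[Theorem 1.1]{CCHS} proved that the density of $u^\delta(T,x)$, $x\in(0,1)$, converges uniformly with order $1/2$. They assume that $b$ has bounded derivatives of all orders and that $\delta<\frac T{12}\wedge\frac{\log(3/2)}{4|b|_1}$, where $|b|_i:=\sup|b^{(i)}|$. Their proof, the only one known to us, uses Malliavin integration by parts. It therefore requires a discrete comparison principle for non-degeneracy, and Malliavin--Sobolev estimates of all orders for interpolated flows and their Gateaux derivatives. Our purpose is to give an elementary proof of the following statement, which contains theirs.

\begin{tho}\label{main}
Assume that $b\in\mathcal C^2(\R)$ with $|b|_1+|b|_2<\infty$. Then for every $\delta=T/N$ and $x\in[0,1]$, the random variables $u^\delta(T,x)$ and $u(T,x)$ have bounded continuous densities $q^\delta_{T,x}$ and $q_{T,x}$, and
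\begin{equation}\label{error}
\|q^\delta_{T,x}-q_{T,x}\|_{L^\infty(\R)}+\|q^\delta_{T,x}-q_{T,x}\|_{L^1(\R)}\le C\delta^{\frac12},
\end{equation}
where $C=C(T,\sigma,|b(0)|,|b|_1,|b|_2,\|u_0\|_E)$.
\end{tho}

\noindent The $L^1$ part of \eqref{error} gives a rate for the convergence in total variation shown in \cite{CCHS}. Total variation bounds for the law of the whole profile $u^\delta(T,\cdot)$ are studied in \cite{Br24}. For affine $b$, the order $1-\epsilon$ of \cite{CCHS} can be replaced by $1$ (Proposition \ref{affine}). We do not claim that the order $1/2$ is optimal, and we neither use nor reprove the smoothness of the densities.

The proof has two steps. First, $u(T,x)$ and $u^\delta(T,x)$ are the terminal values of two \emph{scalar} It\^o processes with the same Gaussian martingale part. The variance of this martingale on $[t,T]$ is at least of order $(T-t)^{1/2}$, much more than the $T-t$ of a Brownian motion. The second derivative of the corresponding Gaussian kernel is thus $O((T-t)^{-3/4})$, which is integrable in time. As a result, Duhamel's formula bounds the error of the densities directly by the mean square error of the two drifts. Second, this mean square error has order $1/2$, although $u$ has only H\"older exponent $1/4$ in time. To see this, we expand $b$ around the heat average of the solution at the previous grid point. The linear term then involves only fresh noise, up to a negligible drift, and the remainder is quadratic.

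Both steps have antecedents. Duhamel formulas for densities are classical, and they are applied to Euler schemes for stochastic ordinary differential equations in \cite{BJ,JM}. Freezing the terminal time in the mild formulation to obtain an It\^o process is a known device \cite{KH03,DP09,DJR19}, and the $(T-t)^{1/2}$ variance bound also drives the Fourier argument of \cite{FP10}. Strong order almost $1/2$ for accelerated schemes goes back to \cite{Je11,Wa20}. Strong order almost $1$ was proved in \cite{DGK} by stochastic sewing, on the torus and for H\"older initial data. The cancellation in our Taylor expansion is the one behind the commutator estimate of \cite{CET94}. What is offered here is the direct passage from the strong error to the density error, together with a short pointwise strong estimate that loses no $\epsilon$ and allows $u_0$ to be merely continuous. None of the results just cited is used in the proof.

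Section \ref{S2} collects standard bounds on the Green function and the stochastic convolution. Section \ref{S3} contains the Taylor expansion, and Section \ref{S4} deduces the strong error. Theorem \ref{main} is proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

From now on $b$ is as in Theorem \ref{main}, and $C$ is a constant that may vary but depends only on the quantities listed there. Let $W$ be the Brownian sheet and $(\mathscr F_t)$ its completed filtration. We write $u_t=u(t,\cdot)$ and $t_n=n\delta$. Functions on $[0,1]$ are identified with their even $2$-periodic extensions to $\R$. For a continuous random field $f$ and $p\in\{2,4\}$, set
\[
\|f\|_p=\sup_{y\in\R}\|f(y)\|_{L^p(\Omega)},\qquad
[f]_p=\sup_{y\ne y'}\frac{\|f(y)-f(y')\|_{L^p(\Omega)}}{|y-y'|^{1/2}}.
\]
For a random variable, $\|\cdot\|_p$ is the $L^p(\Omega)$ norm.

\subsection{Green function}
With $P_t(z)=(4\pi t)^{-1/2}e^{-z^2/(4t)}$, the Neumann Green function is
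\begin{equation}\label{Green}
G_t(x,y)=\sum_{n\in\mathbb Z}\big(P_t(x-y-2n)+P_t(x+y-2n)\big)
=1+2\sum_{k\ge1}e^{-k^2\pi^2t}\cos(k\pi x)\cos(k\pi y).
\end{equation}
The associated semigroup
\[
S_tf(x)=\int_0^1G_t(x,y)f(y)\,\ud y=\int_\R P_t(z)f(x+z)\,\ud z
\]
is a contraction in $L^2(0,1)$ and, by Minkowski's inequality, in $\|\cdot\|_p$. The two series in \eqref{Green} give, respectively, the lower and the upper bound in
\begin{equation}\label{G2}
(8\pi t)^{-\frac12}\le G_{2t}(x,x)=\int_0^1G_t(x,y)^2\,\ud y\le Ct^{-\frac12},\qquad 0<t\le T.
\end{equation}

\begin{lem}\label{heat}
For $r,h>0$,
\[
[S_rf]_p\le Cr^{-\frac14}\|f\|_p,\qquad
\|S_{r+h}f-S_rf\|_p\le C[f]_p\int_r^{r+h}\rho^{-\frac34}\,\ud\rho\le C[f]_p\,h^{\frac12}r^{-\frac14}.
\]
\end{lem}

\begin{proof}
The first bound follows from
$\|P_r(\cdot+a)-P_r\|_{L^1(\R)}\le\min(2,|a|r^{-1/2})\le C|a|^{1/2}r^{-1/4}$.
For the second, write $\partial_\rho S_\rho f(y)=\int_\R\partial_\rho P_\rho(z)(f(y+z)-f(y))\,\ud z$. By scaling, $\int_\R|\partial_\rho P_\rho(z)||z|^{1/2}\,\ud z=C\rho^{-3/4}$. Finally, $\rho^{-3/4}\le r^{-1/4}(\rho-r)^{-1/2}$ for $\rho>r$.
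\end{proof}

\subsection{Stochastic convolution and mild solutions}
For $0\le s\le t\le T$, the Gaussian field
\[
O_{s,t}(y)=\sigma\int_s^t\!\!\int_0^1G_{t-\rho}(y,z)\,W(\ud\rho,\ud z)
\]
is independent of $\mathscr F_s$.

\begin{lem}\label{noise}
We have $\|O_{s,t}\|_4\le C(t-s)^{1/4}$ and $[O_{0,t}]_4\le C$. For deterministic $\psi\in L^2(0,1)$,
\begin{equation}\label{tested}
\E\Big|\int_0^1\psi(y)O_{s,t}(y)\,\ud y\Big|^2\le\sigma^2(t-s)\|\psi\|_{L^2(0,1)}^2.
\end{equation}
\end{lem}

\begin{proof}
Since the field is centered Gaussian, it suffices to bound variances. The first bound follows from \eqref{G2}. By the cosine series in \eqref{Green},
\[
\E|O_{0,t}(y)-O_{0,t}(y')|^2\le\sigma^2\sum_{k\ge1}\frac{|\cos k\pi y-\cos k\pi y'|^2}{k^2\pi^2}
\le\sigma^2\sum_{k\ge1}\min\big(|y-y'|^2,k^{-2}\big)\le2\sigma^2|y-y'|.
\]
The left side of \eqref{tested} equals $\sigma^2\int_0^{t-s}\|S_\rho\psi\|^2_{L^2(0,1)}\,\ud\rho$, and $S_\rho$ is a contraction.
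\end{proof}

Eqs.\ \eqref{SHE} and \eqref{AEE} are understood in the mild sense:
\begin{equation}\label{mild}
u_t=S_tu_0+\int_0^tS_{t-s}b(u_s)\,\ud s+O_{0,t},\qquad
u^\delta_t=S_tu_0+\int_0^tS_{t-s}b(u^\delta_{\kappa(s)})\,\ud s+O_{0,t}.
\end{equation}
The second formula defines $u^\delta$ step by step. As $b$ is Lipschitz, Picard iteration shows that the first has a unique continuous adapted solution, and that $\sup_{t\le T}\|u_t\|_4<\infty$ (see \cite[Chapter 3]{Wa86}). By the semigroup property, for $s\le t$,
\begin{equation}\label{restart}
u_t=S_{t-s}u_s+D_{s,t}+O_{s,t},\qquad D_{s,t}:=\int_s^tS_{t-\rho}b(u_\rho)\,\ud\rho.
\end{equation}

\section{Technical estimates}\label{S3}

\subsection{Regularity of the solution}

\begin{lem}\label{reg}
For $0\le s<t\le T$,
\[
\|b(u_s)\|_4\le C,\qquad\|D_{s,t}\|_4\le C(t-s),\qquad[u_t]_4\le Ct^{-\frac14}.
\]
\end{lem}

\begin{proof}
From \eqref{mild} and Lemma \ref{noise} we get $\|u_t\|_4\le C+|b|_1\int_0^t\|u_s\|_4\,\ud s$. Gronwall's lemma yields $\|u_t\|_4\le C$ on $[0,T]$, hence the first two bounds. By \eqref{mild} and Lemmas \ref{heat} and \ref{noise},
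\[
[u_t]_4\le Ct^{-\frac14}\|u_0\|_E+C\int_0^t(t-s)^{-\frac14}\,\ud s+C\le Ct^{-\frac14}.\qedhere
\]
\end{proof}

\subsection{Increments of the drift}
The next lemma is the source of the order $1/2$.

\begin{lem}\label{key}
For $0<s<t\le T$ and $0<r\le T$,
\[
\big\|S_r\big(b(u_t)-b(u_s)\big)\big\|_2\le C(t-s)^{\frac12}\,r^{-\frac14}s^{-\frac12}.
\]
\end{lem}

\begin{proof}
Put $h=t-s$ and $m=S_hu_s$. For all $a,y\in\R$, Taylor's formula gives
\[
\big|b(a)-b(m(y))-b'(m(y))(a-m(y))\big|\le|b|_2|a-m(y)|^2.
\]
We use it first with $a=u_t(y)$, and then with $a=u_s(y+z)$, averaged against $P_h(z)\,\ud z$. In the second case the linear term averages to zero, by the choice of $m$. Subtracting the two expansions gives
\begin{equation}\label{taylor}
b(u_t)-S_hb(u_s)=b'(m)(u_t-m)+R,
\end{equation}
where
\[
|R(y)|\le|b|_2|u_t(y)-m(y)|^2+|b|_2\int_\R P_h(z)|u_s(y+z)-m(y)|^2\,\ud z.
\]
The last integral is a variance, so it can only increase when the mean $m(y)$ is replaced by $u_s(y)$. Moreover, $u_t-m=D_{s,t}+O_{s,t}$ by \eqref{restart}. Lemmas \ref{noise} and \ref{reg} therefore give
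\[
\|R\|_2\le|b|_2\|D_{s,t}+O_{s,t}\|_4^2+|b|_2[u_s]_4^2\int_\R P_h(z)|z|\,\ud z\le Ch^{\frac12}s^{-\frac12}.
\]
Now rewrite \eqref{taylor} as
\[
b(u_t)-b(u_s)=\big(R+b'(m)D_{s,t}\big)+\big(S_hb(u_s)-b(u_s)\big)+b'(m)O_{s,t}=:I_1+I_2+I_3.
\]
We have $\|S_rI_1\|_2\le\|I_1\|_2\le Ch^{1/2}s^{-1/2}$. Since $[b(u_s)]_2\le|b|_1[u_s]_4$, Lemmas \ref{heat} and \ref{reg} give $\|S_rI_2\|_2\le Ch^{1/2}r^{-1/4}s^{-1/4}$. For $I_3$, fix $x$ and note that $\psi=G_r(x,\cdot)b'(m)$ is $\mathscr F_s$-measurable, while $O_{s,t}$ is independent of $\mathscr F_s$. Applying \eqref{tested} conditionally on $\mathscr F_s$, and then \eqref{G2}, we obtain
\[
\E|S_rI_3(x)|^2\le\sigma^2h\,\E\|\psi\|_{L^2(0,1)}^2\le Chr^{-\frac12}.
\]
As $r,s\le T$, each of the three terms obeys the asserted bound.
\end{proof}

\section{Strong convergence analysis}\label{S4}

\begin{pro}\label{strong}
Let $e_n=\|u_{t_n}-u^\delta_{t_n}\|_2$. Then $e_n\le C\delta^{1/2}$ for $0\le n\le N$, and
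\begin{equation}\label{drift}
\big\|S_r\big(b(u_t)-b(u^\delta_{\kappa(t)})\big)\big\|_2\le C\delta^{\frac12}r^{-\frac14}t^{-\frac12},\qquad r,t\in(0,T).
\end{equation}
\end{pro}

\begin{proof}
We first claim that
\[
\big\|S_r\big(b(u_t)-b(u_{\kappa(t)})\big)\big\|_2\le C\delta^{\frac12}r^{-\frac14}t^{-\frac12}.
\]
If $t\ge\delta$, then $\kappa(t)\ge t/2$ and Lemma \ref{key} applies. If $t<\delta$, then the left side is at most $C$ by Lemma \ref{reg}, and $\delta/t>1$. This proves the claim. Hence, when $\kappa(t)=t_j$,
\begin{equation}\label{pre}
\big\|S_r\big(b(u_t)-b(u^\delta_{\kappa(t)})\big)\big\|_2\le C\delta^{\frac12}r^{-\frac14}t^{-\frac12}+|b|_1e_j.
\end{equation}
Subtract the two equations in \eqref{mild} at time $t_n$, and use \eqref{pre} with $r=t_n-t$:
\[
e_n\le C\delta^{\frac12}\int_0^{t_n}(t_n-t)^{-\frac14}t^{-\frac12}\,\ud t+|b|_1\delta\sum_{j<n}e_j
\le C\delta^{\frac12}+|b|_1\delta\sum_{j<n}e_j.
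\]
Since $e_0=0$, induction gives $e_n\le C\delta^{1/2}(1+|b|_1\delta)^n\le Ce^{|b|_1T}\delta^{1/2}$. Inserting this into \eqref{pre} proves \eqref{drift}.
\end{proof}

\section{Convergence of density approximations}\label{S5}

\subsection{Representation of densities}
Fix $x\in[0,1]$. For $t\in[0,T]$, define
\[
M_t=\sigma\int_0^t\!\!\int_0^1G_{T-s}(x,y)\,W(\ud s,\ud y),\qquad
v(t)=\sigma^2\int_t^T\!\!\int_0^1G_{T-s}(x,y)^2\,\ud y\,\ud s.
\]
Then $M$ is a continuous martingale with $\langle M\rangle_t=v(0)-v(t)$, and \eqref{G2} gives
\[
v(t)\ge\sigma^2(2\pi)^{-\frac12}(T-t)^{\frac12}.
\]
Let $g_v(z)=(2\pi v)^{-1/2}e^{-z^2/(2v)}$ and $\|\cdot\|_*=\|\cdot\|_{L^\infty(\R)}+\|\cdot\|_{L^1(\R)}$. By scaling, the $L^\infty$ and $L^1$ norms of the $k$-th derivative $g_v^{(k)}$ are constant multiples of $v^{-(k+1)/2}$ and $v^{-k/2}$. Therefore
\begin{equation}\label{gauss}
\|g^{(k)}_{v(t)}\|_*\le C(T-t)^{-\frac{k+1}4},\qquad k=0,1,2,\quad 0\le t<T.
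\end{equation}

\begin{lem}\label{duhamel}
Let $X_0\in\R$ and $X_t=X_0+\int_0^t\beta_s\,\ud s+M_t$, where $\beta$ is progressively measurable and $K:=\sup_t\E|\beta_t|<\infty$. Then $X_T$ has the continuous density
\begin{equation}\label{formula}
q(z)=g_{v(0)}(z-X_0)-\int_0^T\E\big[\beta_t\,g'_{v(t)}(z-X_t)\big]\,\ud t,
\end{equation}
and $\|q\|_{L^\infty(\R)}\le C(1+K)$.
\end{lem}

\begin{proof}
By \eqref{gauss}, the function $q$ defined by \eqref{formula} satisfies $\|q\|_*\le C(1+K)$, and it is continuous by dominated convergence. For $\xi\in\R$, let $Y_t=\exp(\ui\xi X_t-\frac12\xi^2v(t))$. Since $\ud v=-\ud\langle M\rangle$, It\^o's formula reads $\ud Y_t=\ui\xi Y_t\,\ud X_t$. As $|Y_t|\le1$ and $v(T)=0$, taking expectations gives
\[
\E e^{\ui\xi X_T}=e^{\ui\xi X_0-\frac12\xi^2v(0)}+\ui\xi\int_0^T\E\big[\beta_te^{\ui\xi X_t}\big]e^{-\frac12\xi^2v(t)}\,\ud t.
\]
By Fubini's theorem, the right side equals $\int_\R e^{\ui\xi z}q(z)\,\ud z$. A finite signed measure is determined by its Fourier transform, so $q(z)\,\ud z$ is the law of $X_T$.
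\end{proof}

\subsection{Convergence of densities}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
\beta_t=\big(S_{T-t}b(u_t)\big)(x),\qquad\beta_t^\delta=\big(S_{T-t}b(u^\delta_{\kappa(t)})\big)(x).
\]
Let $X$ and $X^\delta$ be the corresponding processes of Lemma \ref{duhamel}, both started at $S_Tu_0(x)$. By \eqref{mild}, $X_T=u(T,x)$ and $X^\delta_T=u^\delta(T,x)$. Lemma \ref{reg} and the bound on $e_n$ give $\|\beta_t\|_2+\|\beta^\delta_t\|_2\le C$. So both densities exist, are continuous and bounded by $C$, and are given by \eqref{formula}. By \eqref{drift},
\[
\|\beta_t-\beta^\delta_t\|_2\le C\delta^{\frac12}(T-t)^{-\frac14}t^{-\frac12},\qquad
\|X_t-X_t^\delta\|_2\le\int_0^t\|\beta_s-\beta_s^\delta\|_2\,\ud s\le C\delta^{\frac12}.
\]
Subtracting the two formulas \eqref{formula}, we find
\[
q^\delta_{T,x}(z)-q_{T,x}(z)=\int_0^T\E\Big[(\beta_t-\beta^\delta_t)\,g'_{v(t)}(z-X^\delta_t)
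+\beta_t\big(g'_{v(t)}(z-X_t)-g'_{v(t)}(z-X^\delta_t)\big)\Big]\ud t.
\]
The norm $\|\cdot\|_*$ is translation invariant, so $\|g'_v(\cdot-a)-g'_v(\cdot-a')\|_*\le|a-a'|\,\|g''_v\|_*$. Hence \eqref{gauss} and the Cauchy--Schwarz inequality yield
\begin{align*}
\|q^\delta_{T,x}-q_{T,x}\|_*
&\le C\int_0^T\Big((T-t)^{-\frac12}\|\beta_t-\beta_t^\delta\|_2+(T-t)^{-\frac34}\|\beta_t\|_2\|X_t-X_t^\delta\|_2\Big)\ud t\\
&\le C\delta^{\frac12}\int_0^T(T-t)^{-\frac34}\big(t^{-\frac12}+1\big)\,\ud t\le C\delta^{\frac12}.\qedhere
\end{align*}
\end{proof}

\subsection{Analysis with affine drift}
The following complement is not needed for Theorem \ref{main}.

\begin{pro}\label{affine}
If $b$ is affine, then \eqref{error} holds with $\delta$ in place of $\delta^{1/2}$.
\end{pro}

\begin{proof}
By \eqref{restart},
\[
u_t-u_{\kappa(t)}=\big(S_{t-\kappa(t)}u_{\kappa(t)}-u_{\kappa(t)}\big)+D_{\kappa(t),t}+O_{\kappa(t),t}.
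\]
Apply $\int_0^{t_n}S_{t_n-t}(\cdot)\,\ud t$ to the three terms and call the results $J_1,J_2,J_3$. Treating the interval $(0,\delta)$ separately, Lemmas \ref{heat} and \ref{reg} give
\[
\|J_1\|_2\le2\delta\|u_0\|_E+C\delta\int_0^{t_n}(t_n-t)^{-\frac34}t^{-\frac14}\,\ud t\le C\delta,\qquad\|J_2\|_2\le C\delta.
\]
By the stochastic Fubini theorem,
\[
J_3(y)=\sigma\int_0^{t_n}\!\!\int_0^1\big(\kappa(\rho)+\delta-\rho\big)G_{t_n-\rho}(y,z)\,W(\ud\rho,\ud z),
\]
so $\|J_3\|_2\le C\delta$ by \eqref{G2}. Since $b'$ is constant, \eqref{mild} now gives $e_n\le C\delta+|b|_1\delta\sum_{j<n}e_j$, and thus $e_N\le C\delta$.

The random variable $u^\delta(T,x)$ is Gaussian by construction, and so is its $L^2(\Omega)$ limit $u(T,x)$. Their means differ by at most $e_N$, and so do their standard deviations. Both densities are bounded by $C$, so both standard deviations are at least $1/C$. It remains to note that $(\mu,\lambda)\mapsto g_{\lambda^2}(\cdot-\mu)$ is Lipschitz for $\|\cdot\|_*$ on $\{\lambda\ge1/C\}$. Indeed, its partial derivatives are translates of $-g'_{\lambda^2}$ and $\lambda g''_{\lambda^2}$, whose norms are at most $C(\lambda^{-1}+\lambda^{-2})$.
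\end{proof}

\end{document}
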